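\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Hopf}{\mathsf{Hopf}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tmu}{\tilde{\mu}}
\newcommand{\trho}{\tilde{\rho}}
\newcommand{\ot}{\otimes}
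\newcommand{\rr}{\rightrightarrows}
\newcommand{\kk}{\Bbbk}

\begin{document}

\title{Hopf polyads without exactness or transitivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugui\`eres proved that the lift of a Hopf polyad is a strong comonoidal pseudofunctor, provided that the polyad is transitive and its functors preserve reflexive coequalizers. We show that the second assumption can be deleted. For one-sided Hopf polyads it is needed only at identity morphisms. When the source is a groupoid, both assumptions can be deleted, and the lift is then a partial action. We prove the converse statements in the form of an equivalence of categories. Two counterexamples mark the limits of these results. We also obtain a structure theorem with no assumption at all: Hopf polyads on arbitrary monoidal categories are exactly the compressions of strict monoidal actions along Hopf adjunctions.
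\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section*{Introduction}

Hopf polyads were defined by Brugui\`eres \cite{Bru} as a common generalization of Hopf monads \cite{BV,BLV} and of group actions on monoidal categories. Such a structure $T$ is indexed by a small category $D$, its source. It consists of monoidal categories $\C_i$, comonoidal functors $T_a:\C_j\to\C_i$ for the morphisms $a:j\to i$ of $D$, and comonoidal products $T_aT_b\to T_{ab}$ and units, whose left and right fusion operators are invertible. B\"ohm \cite{Boh} later showed that Hopf polyads over groupoids are Hopf monads in a suitable monoidal bicategory.

The functors $T_i$ attached to the identities are Hopf monads. We call them the \emph{diagonal} of $T$, and write $\M_i$ for the category of $T_i$-modules. Each $T_a$ is a bimodule over the diagonal, and tensoring with it gives a functor $\tT_a:\M_j\to\M_i$. These functors form the \emph{lift} of $T$. The fundamental theorem of \cite{Bru} takes place in monoidal categories having reflexive coequalizers compatible with the tensor product. It states that the lift of a left or right Hopf polyad is a strong comonoidal pseudofunctor, under two assumptions:
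\begin{itemize}
\item $T$ is \emph{r-exact}: each $T_a$ preserves reflexive coequalizers;
\item $T$ is \emph{transitive}: each functor $T_a\un\ot{?}$ is conservative.
\end{itemize}
In \cite{Bru}, r-exactness is used both to define the lift and to compute with it, by reduction to free modules. It is a real restriction: sheafification, for instance, is a Hopf monad which is not r-exact. In this article we determine what remains true without the two assumptions.

Our first result is that \emph{for Hopf polyads, the fundamental theorem holds with r-exactness deleted} (Corollary~\ref{cor-trans}). If $T$ is Hopf on one side only, it is enough that the diagonal be r-exact.

This follows from Theorem~\ref{thm-main}, which does not assume transitivity. Its conclusion is that the lift is a \emph{partial action}. This means that each $\tT_a$ preserves tensor products, so that $e_a=\tT_a\un$ is an idempotent object, and that
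\[
\tT_a\tT_b\simeq e_a\ot\tT_{ab}.
\]
We only ask that the coequalizers defining $\tT_a$ exist and be compatible with the tensor product, and that \emph{one} of three conditions hold: $T$ is transitive, or $T$ is r-exact, or $D$ is a groupoid. The theorem has a converse, and lifting is in fact an equivalence of categories (Theorem~\ref{thm-class}). In particular, if $D$ is a groupoid and the $\M_i$ have reflexive coequalizers compatible with the tensor product, then Hopf polyads with the given diagonal are the same thing as partial actions on the $\M_i$.

The remaining conditions cannot simply be dropped. We construct a Hopf polyad with r-exact diagonal which comes from no partial action on the $\M_i$. We also construct a transitive left Hopf polyad with the same defect, in which a single diagonal monad fails to be r-exact.

Nevertheless, every Hopf polyad comes from a true action on larger categories. Theorem~\ref{thm-env} states that a comonoidal polyad, on arbitrary monoidal categories, is left Hopf if and only if it has the form $T_a=V_iE_aL_j$, where $E$ is a strict monoidal action of $D$ and the $L_i\dashv V_i$ are left Hopf adjunctions. We call $E$ the \emph{envelope} of $T$. When the lift exists, it is cut out of the envelope by idempotent objects. In the situation of \cite{Bru}, the two are equivalent.

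Several ingredients come from earlier work. For r-exact polyads, Brugui\`eres shows without transitivity that the lift is again Hopf and preserves tensor products. So in that case the direct implication of Theorem~\ref{thm-main} is a reformulation of his results. Partial group actions go back to Exel, see \cite{Exe}, and their globalization is studied in \cite{Aba,DE}. Batista, Castro and Khrypchenko \cite{BCK} introduced partial group actions on monoidal categories, attached Hopf polyads to them, and globalized those generated by central idempotents. We go in the opposite direction, from an arbitrary Hopf polyad to a partial action. Our definition uses the open idempotents of Boyarchenko and Drinfeld \cite{BD}, and allows any source. The envelope is a subobject of Street's second construction on lax functors \cite{Str}; see also \cite{Lac,Fuj}. Finally, our substitute for exactness is that the relevant coequalizers split after tensoring with $T_a\un$. This is modelled on the descent arguments of Hopf--Galois theory \cite{Schn,Scha}.

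\subsection*{Organization of the text.}
Section~\ref{sect-prelim} fixes notations. Section~\ref{sect-partial} introduces partial actions. In Section~\ref{sect-lift} we construct the lift without exactness and prove the general form of the fundamental theorem. Section~\ref{sect-class} deduces the classification of Hopf polyads, and Section~\ref{sect-env} constructs the envelope. Section~\ref{sect-ex} contains an application to sheaves and the two counterexamples.

\section{Preliminaries and notations}\label{sect-prelim}

Monoidal categories are written as if they were strict. We state most results on the left. The right-handed versions are obtained by reversing all tensor products.

\subsection{Coforks}
A \emph{cofork} consists of a pair $f,g:X\rr Y$ and a morphism $h:Y\to Z$ with $hf=hg$. It is \emph{exact} if $h$ is a coequalizer of the pair, and \emph{reflexive} if $f$ and $g$ have a common section. It is \emph{split} if there are $\sigma:Z\to Y$ and $\tau:Y\to X$ with $h\sigma=\id$, $f\tau=\sigma h$ and $g\tau=\id$, possibly after exchanging $f$ and $g$.

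Following \cite{Bru}, an \emph{r-category} is a category with reflexive coequalizers, and a functor is \emph{r-exact} if it preserves them. A \emph{monoidal r-category} is a monoidal category with reflexive coequalizers whose tensor product is r-exact in each variable. We call a cofork $K$ in a monoidal category \emph{stably exact} if $N\ot K\ot N'$ is exact for all objects $N,N'$.

The following standard facts will be used freely.
\begin{itemize}
\item Split coforks are exact, and every functor preserves them.
\item A morphism between exact coforks is invertible as soon as its first two components are.
\item A conservative r-exact functor defined on an r-category reflects the exactness of reflexive coforks.
\item The forgetful functor of a monad $S$ creates the colimits preserved by $S$ and $SS$ \cite[\S4.3]{Bor}.
\end{itemize}

\subsection{Open idempotents}
The structure morphisms of a comonoidal functor $A$ are written $A^2(X,Y):A(X\ot Y)\to AX\ot AY$ and $A^0:A\un\to\un$. We say that $A$ \emph{preserves tensor products} if $A^2$ is invertible. It is \emph{strong} if $A^0$ is invertible too.

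An \emph{open idempotent} of a monoidal category $\M$ is a morphism $\epsilon:e\to\un$ such that $\epsilon\ot e$ and $e\ot\epsilon$ are invertible \cite{BD}. We denote by $e\M$ the full subcategory of objects $N$ such that $\epsilon\ot N$ is invertible. A morphism $f$ of $e\M$ is invertible as soon as $e\ot f$ is.

\begin{lem}\label{lem-idem}
Let $\epsilon:e\to\un$ be an open idempotent of $\M$, and let $A:\M'\to\M$ be a comonoidal functor preserving tensor products.
\begin{enumerate}[(1)]
\item The subcategory $e\M$ is closed under retracts and stably exact coequalizers. Its inclusion in $\M$ is left adjoint to $e\ot{?}$.
\item The morphisms $A^0\ot AM$ and $AM\ot A^0$ are invertible. In particular $A^0$ is an open idempotent.
\item If $A^0$ factors through $\epsilon$, then $A$ takes its values in $e\M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The closure properties follow from the naturality of $\epsilon\ot{?}$. Clearly $e\ot M\in e\M$ for all $M$. Let $N\in e\M$. A morphism $f:N\to M$ factors through $\epsilon\ot M$ by means of $g=(e\ot f)(\epsilon\ot N)^{-1}$. For any such factorization $g$, the morphism $f$ determines $e\ot g$, since $e\ot\epsilon$ is invertible. In turn $e\ot g$ determines $g$, since $g$ is a morphism of $e\M$.

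(2) These morphisms are left inverse to the isomorphisms $A^2(\un,M)$ and $A^2(M,\un)$.

(3) The isomorphism $A^0\ot AM$ factors through $\epsilon\ot AM$, so $AM$ is a retract of $e\ot AM$.
\end{proof}

\subsection{Hopf polyads and Hopf adjunctions}
Let $D$ be a small category. Unless otherwise stated, $a,b,c$ denote morphisms
\[
l\xrightarrow{\ c\ }k\xrightarrow{\ b\ }j\xrightarrow{\ a\ }i
\]
of $D$, and in subscripts we write $i$ for $\id_i$.

A \emph{comonoidal polyad} $T$ with source $D$ consists of monoidal categories $\C_i$, comonoidal functors $T_a:\C_j\to\C_i$, and comonoidal natural transformations $\mu_{a,b}:T_aT_b\to T_{ab}$ and $\eta_i:\id\to T_i$, such that
\[
\mu_{ab,c}\circ\mu_{a,b}T_c=\mu_{a,bc}\circ T_a\mu_{b,c},\qquad
\mu_{a,j}\circ T_a\eta_j=\id=\mu_{i,a}\circ\eta_iT_a.
\]
It is \emph{left Hopf} if the fusion operators
\[
H_{a,b}(X,Y)=\bigl(T_aX\ot\mu_{a,b}(Y)\bigr)\,T_a^2(X,T_bY):\ T_a(X\ot T_bY)\to T_aX\ot T_{ab}Y
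\]
are invertible, and \emph{Hopf} if it is both left and right Hopf. It is \emph{r-exact} if the $\C_i$ are monoidal r-categories and the $T_a$ are r-exact. It is \emph{transitive} if each $T_a\un\ot{?}$ is conservative on $\C_i$.

The \emph{diagonal} of $T$ is the family of comonoidal monads $T_i$. A \emph{morphism} between comonoidal polyads with the same diagonal is a family of comonoidal natural transformations $\phi_a:T_a\to T'_a$, compatible with the products, such that $\phi_i=\id$.

A \emph{$T$-module} is a family of objects $X_i\in\C_i$ with morphisms $\rho_a:T_aX_j\to X_i$ such that $\rho_a\,T_a(\rho_b)=\rho_{ab}\,\mu_{a,b}$ and $\rho_i\eta_i=\id$. The $T$-modules form a monoidal category $\Mod(T)$. The action on a tensor product is $(\rho_a\ot\rho'_a)T_a^2$, and the action on the unit is $T_a^0$.

A \emph{comonoidal adjunction} $L\dashv V$ is an adjunction whose functors, unit and counit $\varepsilon$ are comonoidal. Then $V$ is strong. Conversely, any adjunction with strong right adjoint is comonoidal in a unique way. The adjunction is \emph{left Hopf} if its Hopf operator
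\[
\HH(X,W)=(LX\ot\varepsilon_W)\,L^2(X,VW):\ L(X\ot VW)\to LX\ot W
\]
is invertible. A comonoidal monad is left Hopf if and only if the adjunction between its free and forgetful functors is left Hopf. For these facts see \cite[\S2]{BLV}.

Let $A$ be a comonoidal polyad on categories $\E_i$, with products $m_{a,b}$. Let $L_i\dashv V_i$ be comonoidal adjunctions, where $L_i:\C_i\to\E_i$. The \emph{compression} $VAL$ is the comonoidal polyad on the $\C_i$ with functors $V_iA_aL_j$ and products
\[
V_im_{a,b}L_k\circ V_iA_a\varepsilon A_bL_k .
\]
Its units are obtained by composing those of the adjunctions with those of $A$. The axioms follow from naturality and the triangle identities.

\begin{lem}\label{lem-compress}
If $A$ and the adjunctions $L_i\dashv V_i$ are left Hopf, so is $VAL$.
\end{lem}

\begin{proof}
By the naturality of $V_i^2$ and $A_a^2$, the fusion operator of $VAL$ at $(X,Y)$ is
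\[
V_i^2\circ V_i\bigl(H^A_{a,b}(L_jX,L_kY)\bigr)\circ V_iA_a\bigl(\HH(X,A_bL_kY)\bigr),
\]
where $H^A$ is the fusion operator of $A$. The three factors are invertible.
\end{proof}

\section{Partial actions}\label{sect-partial}

\begin{defi}\label{def-partial}
A \emph{left partial action} of $D$ on monoidal categories $\M_i$ is a comonoidal polyad $A$ on these categories, with products $m_{a,b}$, such that:
\begin{enumerate}[(1)]
\item the functors $A_i$ and the units are identities;
\item each $A_a$ preserves tensor products;
\item the morphisms $e_a\ot m_{a,b}(M)$ are invertible, where $e_a=A_a\un$.
\end{enumerate}
It is a \emph{partial action} if the $m_{a,b}(M)\ot e_a$ are invertible as well. It is a \emph{global action} if all the $A_a^0$ are invertible.
\end{defi}

By Lemma~\ref{lem-idem}, $A_a^0:e_a\to\un$ is an open idempotent and $A_a$ takes its values in $e_a\M_i$. Thus (3) gives a natural isomorphism
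\begin{equation}\label{eq-partial}
A_aA_bM\simeq e_a\ot A_{ab}M .
\end{equation}
A global action is the same as a strong comonoidal pseudofunctor with identity units. In the language of \cite{Bru}, it is a strong comonoidal polyad of action type.

\begin{lem}\label{lem-partial-hopf}
A comonoidal polyad satisfying condition (1) of Definition~\ref{def-partial} is left Hopf if and only if it is a left partial action.
\end{lem}

\begin{proof}
Since $m_{a,j}=\id$, we have $H_{a,j}=A_a^2$. Suppose that $A_a^2$ is invertible. Then $H_{a,b}(X,M)$ is invertible if and only if $A_aX\ot m_{a,b}(M)$ is. As $A_aX\simeq A_aX\ot e_a$, this holds for all $X$ if and only if it holds for $X=\un$.
\end{proof}

The next lemma describes how invertible morphisms act.

\begin{lem}\label{lem-inverse}
Let $A:\M'\to\M$ and $B:\M\to\M'$ be comonoidal functors preserving tensor products, and put $e=A\un$, $f=B\un$. Let $m:AB\to\id$ and $n:BA\to\id$ be comonoidal natural transformations such that $e\ot m$ and $f\ot n$ are invertible. Then $A$ restricts to an equivalence $f\M'\to e\M$, and $A$ is isomorphic to the composite
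\[
\M'\xrightarrow{\ f\ot{?}\ }f\M'\xrightarrow{\ \simeq\ }e\M\subset\M .
\]
In particular, $A$ preserves every colimit preserved by the endofunctor $f\ot{?}$ of $\M'$.
\end{lem}

\begin{proof}
For $M\in e\M$, the morphism $m(M)$ belongs to $e\M$, so it is invertible. The same holds for $n$ on $f\M'$, whence the equivalence.

Since $m$ is comonoidal, $m(\un)=A^0\circ A(B^0)$. Both $e\ot m(\un)$ and $e\ot A^0$ are invertible. Hence so is $e\ot A(B^0)$, and so is $A(B^0)$. As $A$ preserves tensor products, $A(B^0\ot M):A(f\ot M)\to AM$ is invertible for all $M\in\M'$. This gives the factorization. The last assertion follows, because $f\M'$ is full in $\M'$ and the inclusion of $e\M$ is a left adjoint.
\end{proof}

\begin{rem}
Let $A$ be a two-sided partial action of a group. Then $e_g\ot M\simeq A_gA_{g^{-1}}M\simeq M\ot e_g$, the functor $A_g$ induces an equivalence $e_{g^{-1}}\M\simeq e_g\M$, and $A_ge_h\simeq e_g\ot e_{gh}$. These are the familiar rules for partial actions generated by central idempotents \cite{DE,BCK}.
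\end{rem}

\section{The lift of a Hopf polyad}\label{sect-lift}

\subsection{Admissible and liftable polyads}\label{sect-adm}
Let $T$ be a comonoidal polyad. Let $\M_i$ be the monoidal category of $T_i$-modules. Its forgetful functor $U_i$ is strict monoidal and conservative, and we often omit it from the notation. Put
\[
F_a:\C_j\to\M_i,\quad F_aX=(T_aX,\mu_{i,a}(X)),\qquad C_a=F_a\un .
\]
Thus $F_i$ is the free module functor. The axioms of $T$ imply that $T_a^2$, $T_a^0$ and $\mu_{a,b}$ are $T_i$-linear. So $F_a$ is a comonoidal functor, $\mu_{a,b}:F_aT_b\to F_{ab}$ is comonoidal, and the fusion operators are morphisms of $\M_i$.

We say that $T$ is \emph{weakly transitive} if each $C_a\ot{?}$ is conservative on $\M_i$. A transitive polyad is weakly transitive.

For a $T_j$-module $M$ with action $r$, consider the following reflexive pair in $\M_i$:
\[
P_a(M):\qquad \mu_{a,j}(M),\ F_a(r):\ F_aT_jM\rr F_aM .
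\]
We call $T$ \emph{admissible} if each such pair is part of a stably exact cofork
\[
K_a(M):\qquad F_aT_jM\rr F_aM\xrightarrow{\ q_a(M)\ }\tT_aM .
\]
For $a=\id_j$ we always take $\tT_jM=M$ and $q_j(M)=r$. This is the canonical presentation of $M$. It is stably exact because its image under $U_j$ is split.

Suppose that $T$ is admissible. Then $\tT_a$ is a functor $\M_j\to\M_i$, and $q_a$ is natural. Since $\mu_{a,j}$ is comonoidal, $(q_a(M)\ot q_a(N))F_a^2(M,N)$ coequalizes $P_a(M\ot N)$, and $F_a^0$ coequalizes $P_a(\un)$. So $\tT_a$ has a unique comonoidal structure for which $q_a$ is comonoidal. We put
\[
e_a=\tT_a\un,\qquad \epsilon_a=\tT_a^0:e_a\to\un .
\]

The pair $P_a(F_jX)$ has the coequalizer $\mu_{a,j}(X)$, which is split by $F_a(\eta_jX)$ and $F_aT_j(\eta_jX)$. This gives a comonoidal isomorphism
\[
\kappa_a:F_a\to\tT_aF_j,\qquad \kappa_a(X)=q_a(F_jX)\,F_a(\eta_jX).
\]
Finally, define a comonoidal transformation $\pi_{a,b}:F_aT_bU_k\to\tT_a\tT_b$ by
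\[
\pi_{a,b}(M)=\tT_a(q_b(M))\,q_a(F_bM)=q_a(\tT_bM)\,F_a(q_b(M)).
\]
Without exactness, it need not be an epimorphism.

\begin{defi}
Let $T$ be admissible. We say that $\mu_{a,b}$ \emph{descends} if there is a comonoidal natural transformation $\tmu_{a,b}:\tT_a\tT_b\to\tT_{ab}$ such that
\begin{equation}\label{eq-descend}
\tmu_{a,b}\,\pi_{a,b}=q_{ab}\,\mu_{a,b}.
\end{equation}
We say that $T$ is \emph{liftable} if all the products descend, in such a way that $(\tT,\tmu)$ is a comonoidal polyad with identity units. This polyad is the \emph{lift} of $T$.
\end{defi}

For r-exact polyads this is the lift of \cite{Bru}. For left Hopf polyads we will see that $\tmu$ is unique.

\begin{lem}\label{lem-recover}
If $T$ is liftable, then $\kappa$ is an isomorphism from $T$ to the compression $U\tT F$.
\end{lem}

\begin{proof}
We have $\kappa_i=\id$. For a $T_j$-module $(N,r)$, the naturality of $q_a$ gives $\tT_a(r)\,\kappa_a(N)=q_a(N)$. Therefore the product of $U\tT F$, composed with $\kappa_a$ and $\kappa_b$ and evaluated at $X$, is
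\begin{align*}
\tmu_{a,b}\;q_a(\tT_bF_kX)\,F_a(\kappa_b(X))
&=\tmu_{a,b}\;\pi_{a,b}(F_kX)\,F_aT_b(\eta_kX)\\
&=q_{ab}(F_kX)\,\mu_{a,b}(T_kX)\,F_aT_b(\eta_kX).
\end{align*}
This equals $\kappa_{ab}(X)\,\mu_{a,b}(X)$.
\end{proof}

\subsection{Splitting the coequalizers}
The following lemma replaces exactness in all that follows.

\begin{lem}\label{lem-split}
Let $T$ be a left Hopf polyad, $X\in\C_j$ and $M\in\M_j$. Then the pair $F_aX\ot P_a(M)$ has a split coequalizer in $\M_i$. If $T$ is admissible, the cofork $F_aX\ot K_a(M)$ is split, and
\[
\theta_a(X,M)=(F_aX\ot q_a(M))\,F_a^2(X,M):\ F_a(X\ot M)\to F_aX\ot\tT_aM
\]
is invertible.
\end{lem}

\begin{proof}
The cofork $K'=F_a(X\ot U_jK_j(M))$ is split in $\M_i$, because $U_jK_j(M)$ is split in $\C_j$. Naturality and associativity give
\begin{align*}
H_{a,j}(X,M)\,F_a(X\ot T_jr)&=(F_aX\ot F_ar)\,H_{a,j}(X,T_jM),\\
H_{a,j}(X,M)\,F_a(X\ot\mu_{j,j}(M))&=(F_aX\ot\mu_{a,j}(M))\,H_{a,j}(X,T_jM).
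\end{align*}
So the fusion operators identify the pair of $K'$ with $F_aX\ot P_a(M)$.

Suppose that $T$ is admissible. From $q_a\,F_a(r)=q_a\,\mu_{a,j}$ we get
\[
\theta_a(X,M)\,F_a(X\ot r)=(F_aX\ot q_a(M))\,H_{a,j}(X,M).
\]
Thus $\theta_a(X,M)$ is the third component of a morphism of exact coforks $K'\to F_aX\ot K_a(M)$ whose first two components are invertible.
\end{proof}

\begin{prop}\label{prop-adm}
A left Hopf polyad $T$ is admissible if, for each object $i$, one of the following conditions holds:
\begin{enumerate}[(1)]
\item $\M_i$ is a monoidal r-category;
\item $\C_i$ is a monoidal r-category and $T_i$ is r-exact;
\item $\C_i$ is a monoidal r-category, $T_i$ is right Hopf, and $T_a\un\ot{?}$ is conservative on $\C_i$ for every $a$ with target $i$.
\end{enumerate}
\end{prop}

\begin{proof}
Case (1) is clear, and (2) implies (1). Assume (3). Complete the pair $U_iP_a(M)$ to an exact cofork $K$ in $\C_i$. Then $T_a\un\ot K$ is exact, hence split by Lemma~\ref{lem-split}.

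For $T_i$-modules $N,N'$, the two Hopf operators of $T_i$ give an isomorphism
\begin{equation}\label{eq-twosided}
T_i(N\ot X\ot N')\simeq N\ot T_iX\ot N',
\end{equation}
natural in $X\in\C_i$. Let $\Phi$ be one of the functors $\id$, $T_i$, $T_iT_i$. Taking $N=C_a$ and $N'=\un$, we see that $T_a\un\ot\Phi K\simeq\Phi(T_a\un\ot K)$ is split. The functor $T_a\un\ot{?}$ is conservative and r-exact, so $\Phi K$ is exact. By \eqref{eq-twosided} again, $\Phi(N\ot K\ot N')$ is exact for all modules $N,N'$.

Now $U_i$ creates the coequalizers preserved by $T_i$ and $T_iT_i$. Hence $K$ lifts to $\M_i$, and is stably exact there.
\end{proof}

\subsection{Tensor products}
In this subsection and the next, $T$ is an admissible left Hopf polyad.

\begin{lem}\label{lem-support}
\begin{enumerate}[(1)]
\item The morphisms $\epsilon_a\ot\tT_aM$ and $\tT_aM\ot\epsilon_a$ are invertible. In particular $\epsilon_a$ is an open idempotent, and $\tT_a$ and $F_a$ take their values in $e_a\M_i$.
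\item For a morphism $f$ of $\M_i$, $C_a\ot f$ is invertible if and only if $e_a\ot f$ is.
\item The morphism $\epsilon_a$ is invertible if and only if $C_a\ot{?}$ is conservative on $\M_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $C=C_a$ and $\gamma=F_a^0=\epsilon_a\,q_a(\un)$. As observed in \cite{Bru}, the isomorphism $H=H_{a,j}(\un,\un):F_aT_j\un\to C\ot C$ satisfies $(\gamma\ot C)H=\mu_{a,j}(\un)$ and $(C\ot\gamma)H=F_a(T_j^0)$. So $K_a(\un)$ is isomorphic to the cofork
\begin{equation}\label{eq-support}
\gamma\ot C,\ C\ot\gamma:\ C\ot C\rr C\longrightarrow e_a ,
\end{equation}
which is therefore stably exact.

(1) First let $N=F_aX$, and put $\delta=F_a^2(\un,X):N\to C\ot N$. Then $(\gamma\ot N)\delta=\id$. So the cofork
\[
C\ot C\ot N\rr C\ot N\xrightarrow{\ \gamma\ot N\ }N
\]
is split by $\delta$ and $C\ot\delta$. Comparing it with \eqref{eq-support} tensored by $N$, we find that $\epsilon_a\ot N$ is invertible. For a module $M$, the morphism of exact coforks $\epsilon_a\ot K_a(M)$ thus has its first two components invertible. Hence $\epsilon_a\ot\tT_aM$ is invertible. The same argument, with $F_a^2(X,\un)$, applies on the other side.

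(2) If $C\ot f$ is invertible, so is $C\ot C\ot f$, and then so is $e_a\ot f$ by \eqref{eq-support}. The converse holds because $C\simeq C\ot e_a$.

(3) If $\epsilon_a$ is invertible, apply (2). Conversely, $C\ot\epsilon_a$ is invertible by (1).
\end{proof}

\begin{prop}\label{prop-tensor}
The functors $\tT_a$ preserve tensor products.
\end{prop}

\begin{proof}
Since $F_a^2$ is coassociative and $q_a$ is comonoidal,
\[
\bigl(C_a\ot\tT_a^2(M,N)\bigr)\,\theta_a(\un,M\ot N)=\bigl(\theta_a(\un,M)\ot\tT_aN\bigr)\,\theta_a(U_jM,N).
\]
By Lemma~\ref{lem-split}, $C_a\ot\tT_a^2(M,N)$ is invertible. Hence so is $e_a\ot\tT_a^2(M,N)$. Since $\tT_a^2(M,N)$ is a morphism of $e_a\M_i$, it is invertible.
\end{proof}

\subsection{Descent of the products}
The obstruction to lifting $\mu_{a,b}$ can be read on the unit object.

\begin{prop}\label{prop-descend}
For a composable pair $(a,b)$, the following conditions are equivalent:
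\begin{enumerate}[(i)]
\item $\mu_{a,b}$ descends;
\item the morphism $\epsilon_a\,\tT_a(\epsilon_b):\tT_ae_b\to\un$ factors through $\epsilon_{ab}$;
\item the cofork $\tT_aK_b(M)$ is exact for every $M\in\M_k$.
\end{enumerate}
If they hold, then $\tT_aK_b(M)$ is stably exact, $\pi_{a,b}(M)$ is an epimorphism, $\tmu_{a,b}$ is unique, and $e_a\ot\tmu_{a,b}(M)$ is invertible.
\end{prop}

\begin{proof}
We first compute the coequalizer of the pair $\tT_aP_b(M)$. For $Y\in\C_k$, associativity shows that $\mu_{a,b}(Y)$ coequalizes $P_a(F_bY)$. So there is a natural morphism
\[
\bar\mu(Y):\tT_aF_bY\to F_{ab}Y\quad\text{with}\quad\bar\mu(Y)\,q_a(F_bY)=\mu_{a,b}(Y).
\]
We have $(C_a\ot\bar\mu(Y))\,\theta_a(\un,F_bY)=H_{a,b}(\un,Y)$. Hence $C_a\ot\bar\mu(Y)$ is invertible, and so is $e_a\ot\bar\mu(Y)$. We obtain a natural isomorphism
\[
\beta=(e_a\ot\bar\mu)(\epsilon_a\ot\tT_aF_b)^{-1}:\ \tT_aF_b\to e_a\ot F_{ab},
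\qquad(\epsilon_a\ot F_{ab})\,\beta=\bar\mu .
\]
Moreover $\bar\mu\circ\tT_a\mu_{b,k}=\mu_{ab,k}\circ\bar\mu T_k$, since after composition with the epimorphism $q_a$ this is the associativity of $\mu$. So $\beta$ identifies the pairs $\tT_aP_b(M)$ and $e_a\ot P_{ab}(M)$. Consequently $\tT_aP_b(M)$ has the stably exact coequalizer
\[
p(M)=(e_a\ot q_{ab}(M))\,\beta(M):\ \tT_aF_bM\to e_a\ot\tT_{ab}M .
\]
Let
\[
\nu(M):e_a\ot\tT_{ab}M\to\tT_a\tT_bM
\]
be the morphism defined by $\nu(M)\,p(M)=\tT_a(q_b(M))$. For every object $N$ of $\M_i$,
\begin{equation}\label{eq-nu}
N\ot\tT_aK_b(M)\text{ is exact}\iff N\ot\nu(M)\text{ is invertible}.
\end{equation}

(iii) $\Rightarrow$ (i). Here $\nu$ is invertible. So $\tT_aK_b(M)$ is stably exact, and $\pi_{a,b}(M)$ is a composite of two epimorphisms. Put $\tmu_{a,b}=(\epsilon_a\ot\tT_{ab})\,\nu^{-1}$. Then
\[
\tmu_{a,b}\,\tT_a(q_b)=(\epsilon_a\ot\tT_{ab})\,p=q_{ab}\,\bar\mu ,
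\]
which gives \eqref{eq-descend}. As $\pi_{a,b}$ is comonoidal with epimorphic components, $\tmu_{a,b}$ is comonoidal and is the only solution of \eqref{eq-descend}. Finally $e_a\ot\tmu_{a,b}$ is invertible because $e_a\ot\epsilon_a$ is. This also proves the last assertion of the proposition.

(i) $\Rightarrow$ (ii). Comonoidality gives $\epsilon_{ab}\,\tmu_{a,b}(\un)=\epsilon_a\,\tT_a(\epsilon_b)$.

(ii) $\Rightarrow$ (iii). Put $B=\tT_aC_b$. By Proposition~\ref{prop-tensor} and Lemma~\ref{lem-split}, the cofork
\[
B\ot\tT_aK_b(M)\simeq\tT_a(C_b\ot K_b(M))
\]
is split. So $B\ot\nu(M)$ is invertible by \eqref{eq-nu}. The two objects of the pair $\tT_aP_b(\un)$ are isomorphic to $B\ot B$ and $B$, and $p(\un)$ exhibits $e_a\ot e_{ab}$ as a stably exact coequalizer of this pair. It follows that $e_a\ot e_{ab}\ot\nu(M)$ is invertible.

It remains to check that the source and target of $\nu(M)$ lie in both $e_a\M_i$ and $e_{ab}\M_i$. For $e_a\M_i$ this is clear. By (ii) and Lemma~\ref{lem-idem}(3), the functor $\tT_a\tT_b$ takes its values in $e_{ab}\M_i$. This applies to the target of $\nu(M)$. Since $F_b\simeq\tT_bF_k$, it also applies to both objects of the pair $\tT_aP_b(M)$. The source of $\nu(M)$ is a stably exact coequalizer of this pair, so it lies in $e_{ab}\M_i$ too.
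\end{proof}

\begin{prop}\label{prop-lift}
If all the products of $T$ descend, then $T$ is liftable and $\tT$ is a left partial action. Moreover, the formula $\rho_a=\trho_a\,q_a$ defines an isomorphism of monoidal categories $\Mod(\tT)\to\Mod(T)$.
\end{prop}

\begin{proof}
The identity solves \eqref{eq-descend} for the pair $(\id_i,a)$. It does so for $(a,\id_j)$ as well, since $q_a\,F_a(r)=q_a\,\mu_{a,j}$. This gives the unit axioms.

For associativity, consider
\[
\omega=\tT_a\tT_b(q_c(M))\,\pi_{a,b}(F_cM)=\tT_a(\pi_{b,c}(M))\,q_a(F_bT_cM).
\]
It is an epimorphism, because $\tT_a\tT_b\simeq e_a\ot\tT_{ab}$ and $\tT_{ab}K_c(M)$ is stably exact. Using naturality and \eqref{eq-descend}, the two expressions of $\omega$ give respectively
\begin{align*}
\tmu_{ab,c}\;\tmu_{a,b}(\tT_cM)\;\omega
&=\tmu_{ab,c}\,\pi_{ab,c}\;\mu_{a,b}(T_cM)=q_{abc}\,\mu_{ab,c}\;\mu_{a,b}(T_cM),\\
\tmu_{a,bc}\;\tT_a(\tmu_{b,c})\;\omega
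&=\tmu_{a,bc}\,\pi_{a,bc}\;F_a(\mu_{b,c})=q_{abc}\,\mu_{a,bc}\;F_a(\mu_{b,c}).
\end{align*}
The right-hand sides agree, so $\tT$ is a comonoidal polyad. It is a left partial action by Propositions~\ref{prop-tensor} and~\ref{prop-descend}.

Now consider the axioms of a $T$-module $(X,\rho)$. Those involving an identity of $D$ say that each $(X_i,\rho_i)$ is an object of $\M_i$, and that $\rho_a:F_aX_j\to X_i$ is a morphism of $\M_i$ coequalizing $P_a(X_j)$. Equivalently, $\rho_a=\trho_a\,q_a$ for a unique $\trho_a:\tT_aX_j\to X_i$, with $\trho_i=\id$. Then
\[
\rho_a\,F_a(\rho_b)=\trho_a\,\tT_a(\trho_b)\,\pi_{a,b},\qquad
\rho_{ab}\,\mu_{a,b}=\trho_{ab}\,\tmu_{a,b}\,\pi_{a,b}.
\]
As $\pi_{a,b}$ is an epimorphism, $\rho$ is an action if and only if $\trho$ is. The correspondence is monoidal because $q_a$ is comonoidal.
\end{proof}

\subsection{The fundamental theorem}

\begin{thm}\label{thm-main}
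Let $T$ be an admissible comonoidal polyad. Assume that each composable pair $(a,b)$ satisfies at least one of the following conditions:
\begin{enumerate}[(a)]
\item the functor $C_{ab}\ot{?}$ is conservative on $\M_i$;
\item the morphism $a$ is invertible;
\item the functor $F_aU_j:\M_j\to\M_i$ preserves reflexive coequalizers.
\end{enumerate}
This is the case if $T$ is transitive, or if $D$ is a groupoid, or if $T$ is r-exact. Then the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $T$ is a left Hopf polyad;
\item the $T_i$ are left Hopf monads, $T$ is liftable, and $\tT$ is a left partial action.
\end{enumerate}
If they hold, then $T\simeq U\tT F$, and $\Mod(T)\simeq\Mod(\tT)$ as monoidal categories. Moreover, $\tT$ is a global action if and only if $T$ is weakly transitive.
\end{thm}

\begin{proof}
Transitivity implies (a). If $T$ is r-exact, then $U_j$ and $T_a$ preserve reflexive coequalizers and $U_i$ reflects them, so (c) holds.

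Assume (i). By Proposition~\ref{prop-lift}, it suffices to check one of the conditions of Proposition~\ref{prop-descend} for each pair $(a,b)$.

In case (a), $\epsilon_{ab}$ is invertible by Lemma~\ref{lem-support}, so condition \ref{prop-descend}(ii) holds.

In case (b), the pairs $(a,a^{-1})$ and $(a^{-1},a)$ satisfy \ref{prop-descend}(ii), because $\epsilon_i$ and $\epsilon_j$ are identities. So their products descend, and Lemma~\ref{lem-inverse} applies to $\tT_a$ and $\tT_{a^{-1}}$. Hence $\tT_a$ sends stably exact coforks to exact ones, and \ref{prop-descend}(iii) holds.

In case (c), the cofork $F_aU_jK_b(M)$ is exact. It is isomorphic to $C_a\ot\tT_aK_b(M)$ by means of $\theta_a(\un,{?})$. By \eqref{eq-nu}, $C_a\ot\nu(M)$ is invertible, and hence so is $e_a\ot\nu(M)$. As $\nu(M)$ is a morphism of $e_a\M_i$, it is invertible. Thus \ref{prop-descend}(iii) holds.

Conversely, assume (ii). Then $\tT$ is left Hopf by Lemma~\ref{lem-partial-hopf}, and the adjunctions $F_i\dashv U_i$ are left Hopf. So $T\simeq U\tT F$ is left Hopf by Lemmas~\ref{lem-recover} and~\ref{lem-compress}.

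The remaining assertions follow from Lemma~\ref{lem-recover}, Proposition~\ref{prop-lift} and Lemma~\ref{lem-support}(3).
\end{proof}

\begin{cor}\label{cor-trans}
Let $T$ be a transitive left Hopf polyad on monoidal r-categories. Assume that each $T_i$ is either right Hopf or r-exact. Then $T$ is liftable and $\tT$ is a global action.

In particular, the lift of every transitive Hopf polyad on monoidal r-categories exists and is a strong comonoidal pseudofunctor.
\end{cor}

\begin{proof}
The polyad is admissible by Proposition~\ref{prop-adm}, so Theorem~\ref{thm-main} applies.
\end{proof}

\begin{rem}
The fundamental theorem of \cite{Bru} is the case of Corollary~\ref{cor-trans} in which all the $T_a$ are r-exact. Its converse holds too. Indeed, let $T$ be r-exact, with left Hopf diagonal and with global lift. Then $T$ is left Hopf by Theorem~\ref{thm-main}. The cofork \eqref{eq-support} remains exact in $\C_i$ and has $e_a\simeq\un$, so the argument of Lemma~\ref{lem-support}(2) shows that $T$ is transitive.
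\end{rem}

\section{Classification of Hopf polyads}\label{sect-class}

In this section we fix monoidal categories $\C_i$ and left Hopf monads $S_i$ on them, indexed by the objects of $D$. We write $\M_i$ for the category of $S_i$-modules.

\subsection{Hopf polyads vs partial actions}
Let $\Hopf(D,S)$ be the category of liftable left Hopf polyads with diagonal $S$. Let $\Par(D,S)$ be the category of left partial actions $A$ on the $\M_i$ such that each $A_a$ sends the canonical presentations $K_j(M)$ to stably exact coforks.

\begin{thm}\label{thm-class}
The compression $A\mapsto UAF$ is an equivalence of categories
\[
\Par(D,S)\longrightarrow\Hopf(D,S),
\]
with quasi-inverse the lift. Global actions correspond to weakly transitive polyads. If the $S_i$ are Hopf monads, two-sided partial actions correspond to Hopf polyads.
\end{thm}

\begin{proof}
Let $A\in\Par(D,S)$ and $T=UAF$. Then $T$ has diagonal $S$, and it is left Hopf by Lemmas~\ref{lem-partial-hopf} and~\ref{lem-compress}. We have $F_a=A_aF_j$ and $P_a(M)=A_aP_j(M)$. So $T$ is admissible, and we may take $\tT_a=A_a$ and $q_a=A_a\varepsilon$, where $\varepsilon$ is the counit of $F_j\dashv U_j$. This $q_a$ is comonoidal. By naturality, $\tmu_{a,b}=m_{a,b}$ solves \eqref{eq-descend}. Thus $T$ is liftable, with lift $A$.

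Let $T\in\Hopf(D,S)$. Its lift is a left partial action by Proposition~\ref{prop-lift}, and $T\simeq U\tT F$ by Lemma~\ref{lem-recover}. The isomorphism $\kappa$ identifies $K_a(M)$ with $\tT_aK_j(M)$, so $\tT\in\Par(D,S)$. Hence the functor is essentially surjective.

Finally, let $\phi:UAF\to UA'F$ be a morphism. Compatibility with $\mu_{i,a}$ means that $\phi_a$ is a transformation $A_aF_j\to A'_aF_j$. Compatibility with $\mu_{a,j}$ then makes it a morphism of pairs $A_aP_j(M)\to A'_aP_j(M)$. So there is a unique natural transformation $\psi_a:A_a\to A'_a$ with
\begin{equation}\label{eq-psi}
\psi_a\,q_a=q'_a\,\phi_a .
\end{equation}
It is comonoidal because $q_a$ is comonoidal with epimorphic components. Write $*$ for horizontal composition. Then
\[
\psi_{ab}\,m_{a,b}\,\pi_{a,b}=q'_{ab}\,\phi_{ab}\,\mu_{a,b}
=q'_{ab}\,\mu'_{a,b}\,(\phi_a*\phi_b)=m'_{a,b}\,(\psi_a*\psi_b)\,\pi_{a,b}.
\]
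As $\pi_{a,b}$ is an epimorphism, $\psi$ is a morphism $A\to A'$. Evaluating \eqref{eq-psi} at $F_jX$ and composing with $F_a(\eta_jX)$ gives $\psi_aF_j=\phi_a$. Conversely, any $\psi$ with $\psi_aF_j=\phi_a$ satisfies \eqref{eq-psi} by naturality. So the functor is fully faithful.

The assertion on global actions is Lemma~\ref{lem-support}(3). The last assertion follows by applying the theorem on both sides, since the definition of the lift is symmetric.
\end{proof}

\subsection{Special case: groupoids}

\begin{cor}\label{cor-groupoid}
Assume that $D$ is a groupoid and that the $\M_i$ are monoidal r-categories. Then the category of all left Hopf polyads with diagonal $S$ is equivalent to the category of all left partial actions of $D$ on the $\M_i$.

If moreover the $\C_i$ are monoidal r-categories and the $S_i$ are r-exact, then all these polyads are r-exact.
\end{cor}

\begin{proof}
Every left Hopf polyad with diagonal $S$ is liftable, by Proposition~\ref{prop-adm} and Theorem~\ref{thm-main}. The functors $A_a$ of a left partial action are r-exact by Lemma~\ref{lem-inverse}, so $A\in\Par(D,S)$. Now apply Theorem~\ref{thm-class}. Under the additional assumptions, the three factors of $U_iA_aF_j$ are r-exact.
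\end{proof}

\subsection{Monoidal categories without coequalizers}
Let $D$ be arbitrary, and assume only that the $\C_i$ are small. Let $\widehat\C_i$ be the category of presheaves of sets on $\C_i$, with the convolution product. This product is cocontinuous in each variable, and the Yoneda embedding is strong monoidal. Restriction to representables is an equivalence, from functors of several presheaf variables which are cocontinuous in each, to functors of the corresponding variables in the $\C_i$ with the same cocomplete target \cite{Day,IK}.

Hence $T\mapsto\widehat T$ identifies comonoidal polyads on the $\C_i$ with comonoidal polyads on the $\widehat\C_i$ whose functors are cocontinuous and preserve representables. The fusion operators of $\widehat T$ are transformations between functors cocontinuous in each variable, and they restrict to those of $T$. So $T$ is left Hopf if and only if $\widehat T$ is. Let $\N_i$ be the category of $\widehat S_i$-modules, with free and forgetful functors $\widehat F_i\dashv\widehat U_i$.

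\begin{cor}\label{cor-presheaf}
The category of all left Hopf polyads with diagonal $S$ is equivalent to the category of left partial actions $A$ on the $\N_i$ such that each $A_a$ is cocontinuous and each $\widehat U_iA_a\widehat F_j$ preserves representables.
\end{cor}

\begin{proof}
The functors $\widehat U_i$ create colimits, so the $\N_i$ are monoidal r-categories. A cocontinuous left Hopf polyad with diagonal $\widehat S$ is r-exact, so it belongs to $\Hopf(D,\widehat S)$. A cocontinuous left partial action belongs to $\Par(D,\widehat S)$.

These two classes correspond under Theorem~\ref{thm-class}. Indeed, if $A_a$ is cocontinuous, so is $\widehat U_iA_a\widehat F_j$. Conversely, each functor in the lift of a cocontinuous polyad is a pointwise coequalizer of cocontinuous functors. It remains to impose the condition on representables.
\end{proof}

\begin{rem}
The non-transitive case is essential here. If $\widehat T$ is transitive, then by \eqref{eq-support} each $T_a^0$ becomes an epimorphism of presheaves, so it has a section in $\C_i$.
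\end{rem}

\section{The envelope of a Hopf polyad}\label{sect-env}

\subsection{Galois representations}
Let $T$ be any comonoidal polyad, and $k$ an object of $D$. Let $\R_k$ be the monoidal category of modules over the pull-back of $T$ to the coslice category $k/D$. An object $W$ of $\R_k$ consists of objects $W_b\in\C_j$ for $b:k\to j$, together with morphisms $\rho_{a,b}:T_aW_b\to W_{ab}$ satisfying the associativity and unit axioms. These categories are Street's \cite{Str}, and their product is the category of representations of \cite{Bru}.

We say that $W$ is \emph{Galois} if all the morphisms
\[
\Gamma^W_{a,b}(X)=(T_aX\ot\rho_{a,b})\,T_a^2(X,W_b):\ T_a(X\ot W_b)\to T_aX\ot W_{ab}
\]
are invertible. Let $\E_k\subset\R_k$ be the full subcategory of Galois objects. It is a monoidal subcategory, because $\Gamma^{\un}_{a,b}(X)=\id$ and
\[
\Gamma^{W\ot W'}_{a,b}(X)=\bigl(\Gamma^W_{a,b}(X)\ot W'_{ab}\bigr)\,\Gamma^{W'}_{a,b}(X\ot W_b).
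\]

For $c:l\to k$, define $E_c:\E_l\to\E_k$ by $(E_cW)_b=W_{bc}$, with structure morphisms $\rho_{a,bc}$. These functors are strict monoidal, and they satisfy $E_bE_c=E_{bc}$ and $E_k=\id$. We call this strict global action the \emph{envelope} of $T$.

\begin{thm}\label{thm-env}
For a comonoidal polyad $T$ on arbitrary monoidal categories, the following assertions are equivalent:
\begin{enumerate}[(i)]
\item $T$ is left Hopf;
\item $T$ is the compression of its envelope along left Hopf adjunctions;
\item $T$ is the compression of a global action along left Hopf adjunctions.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i) by Lemmas~\ref{lem-partial-hopf} and~\ref{lem-compress}.

Assume (i). Define $V_k:\E_k\to\C_k$ by $V_kW=W_{\id_k}$. For $X\in\C_k$, let $L_kX=(T_bX)_b$, with structure morphisms $\mu_{a,b}(X)$. Then $\Gamma^{L_kX}_{a,b}(Y)=H_{a,b}(Y,X)$, so $L_kX$ is Galois.

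The functor $L_k$ is left adjoint to $V_k$, with unit $\eta_k$ and counit $\varepsilon_W=(\rho_{b,\id_k})_b$. Indeed, $\varepsilon_W$ is a morphism by the associativity of $\rho$, and the triangle identities are the unit axioms of $T$ and of $W$. The functor $V_k$ is strict monoidal. The families $(T_b^2)_b$ and $(T_b^0)_b$ make $L_k$ comonoidal, because $\mu$ is comonoidal. The unit is comonoidal by assumption, and the counit is comonoidal by the definition of the tensor product of $\R_k$.

The component at $b$ of the Hopf operator $\HH(X,W)$ is $\Gamma^W_{b,\id_k}(X)$. So the adjunction is left Hopf.

Finally, $V_iE_aL_j=T_a$ as comonoidal functors. The product of $VEL$ at $X$ is the component at $a$ of $\varepsilon_{E_bL_kX}$, which is $\mu_{a,b}(X)$. Its units are the $\eta_i$. Thus $T=VEL$.
\end{proof}

\subsection{The envelope vs the lift}

\begin{thm}\label{thm-glob}
Let $T$ be a liftable left Hopf polyad. Let $Q_k:\E_k\to\M_k$ be the functor sending $W$ to the $T_k$-module $W_{\id_k}$.
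\begin{enumerate}[(1)]
\item The functor $Q_k$ has a fully faithful left adjoint $\Lambda_k$ which preserves tensor products, and $\tT$ is the compression $QE\Lambda$.
\item The essential image of $\Lambda_k$ is $\mathbf e_k\E_k$, where $\mathbf e_k=\Lambda_k\un=(e_b)_b$.
\item All the $Q_k$ are equivalences if and only if $T$ is weakly transitive.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition~\ref{prop-lift} to the pull-back of $T$ to $k/D$. It identifies the categories $\R_k$ of $T$ and of $\tT$, by means of $\rho_{a,b}=\trho_{a,b}\,q_a$. The operators $\Gamma^W_{a,b}$ for $T$ and for $\tT$ are respectively
\[
(F_aX\ot\trho_{a,b})\,\theta_a(X,W_b)\qquad\text{and}\qquad(\tT_aM\ot\trho_{a,b})\,\tT_a^2(M,W_b).
\]
Both $\theta_a$ and $\tT_a^2$ are invertible. By Lemma~\ref{lem-support}, each of the two families is therefore invertible if and only if $e_a\ot\trho_{a,b}$ is. So $T$ and $\tT$ have the same envelope.

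The proof of Theorem~\ref{thm-env}, applied to $\tT$, now gives left Hopf adjunctions $\Lambda_k\dashv Q_k$ with $\Lambda_kM=(\tT_bM)_b$ and $\tT=QE\Lambda$. Their units are identities, so $\Lambda_k$ is fully faithful. It preserves tensor products because the $\tT_b$ do. This proves (1).

The counit at $W$ equals $(\Lambda_k^0\ot W)\,\HH(\un,W)$. So it is invertible if and only if $W\in\mathbf e_k\E_k$, which proves (2). This holds for all $W$ if and only if $\Lambda_k^0=(\epsilon_b)_b$ is invertible, and (3) follows from Lemma~\ref{lem-support}(3).
\end{proof}

\section{Examples and counterexamples}\label{sect-ex}

Recall that a functor between cartesian monoidal categories is comonoidal in a unique way, and that all natural transformations between such functors are comonoidal. In that setting the left and right Hopf conditions coincide.

\subsection{Hopf polyads extending sheafification}
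Let $X$ be a sober space, $\C$ the cartesian category of presheaves of sets on $X$, and $S$ the sheafification monad. It is idempotent and preserves finite products, so it is a Hopf monad. Its category of modules $\Sh(X)$ is a monoidal r-category.

In general $S$ is not r-exact. For instance, cover $X=\mathbb R$ by two proper open intervals, and let $B$ be their coproduct in $\Sh(X)$. The presheaf coequalizer of $B\times B\rr B$ has no global section, whereas its sheafification is the terminal sheaf.

A partial action of a group $G$ on the space $X$ is a family of homeomorphisms $\alpha_g:X_{g^{-1}}\to X_g$ between open subsets, such that $\alpha_1=\id_X$ and $\alpha_g\alpha_h=\id_{X_g}\alpha_{gh}$ as partial maps.

\begin{prop}
Isomorphism classes of Hopf polyads with source the group $G$ and diagonal $S$ are in bijection with partial actions of $G$ on the space $X$.
\end{prop}

\begin{proof}
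By Corollary~\ref{cor-groupoid}, we have to classify the partial actions $A$ of $G$ on $\Sh(X)$.

For a homeomorphism $\alpha:O\to O'$ between open subsets, let $[\alpha]$ be the endofunctor of $\Sh(X)$ which restricts to $O$, transports along $\alpha$, and extends by the empty set. It is cocontinuous and preserves binary products. It sends the subterminal sheaf of an open set $O''$ to that of $\alpha(O\cap O'')$. So $[\alpha]$ determines $\alpha$. Since every sheaf is a colimit of subterminal ones, there is at most one natural transformation $[\alpha]\to[\alpha']$. There is one if $\alpha'$ extends $\alpha$. Also $[\alpha][\alpha']\simeq[\alpha\alpha']$.

The open idempotents $e$ of $\Sh(X)$ are the subterminal sheaves, that is, the open subsets $O$, and $e\,\Sh(X)\simeq\Sh(O)$. An equivalence between the categories of sheaves on two sober spaces is induced by a homeomorphism \cite[Chapter IX]{MM}. So by Lemma~\ref{lem-inverse}, $A_g\simeq[\alpha_g]$ for a unique homeomorphism $\alpha_g:X_{g^{-1}}\to X_g$, where $X_g$ corresponds to $e_g$. Now \eqref{eq-partial} reads $\alpha_g\alpha_h=\id_{X_g}\alpha_{gh}$.

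Conversely, these equalities provide unique products $[\alpha_g][\alpha_h]\to[\alpha_{gh}]$, which are invertible over $X_g$. They satisfy the polyad axioms by uniqueness.
\end{proof}

For example, the translations of $\mathbb R$, restricted to a bounded open interval, give a Hopf polyad which is neither r-exact nor transitive.

\subsection{A Hopf polyad which is not liftable}
We show that conditions (a)--(c) cannot be removed from Theorem~\ref{thm-main}, even if the lift is replaced by some other partial action on the same categories.

\begin{prop}
There is a Hopf polyad $T$ on monoidal r-categories, with r-exact diagonal, which is not isomorphic to $UAF$ for any left partial action $A$ on the categories $\M_i$. In particular, $T$ is admissible but not liftable.
\end{prop}

\begin{proof}
Let $D$ have objects $0,1,2$, and non-identity morphisms $b:0\to1$, $a,a':1\to2$ and $c=ab=a'b$. Let $G$ be a non-trivial group. Let $\C_0=\C_2$ be the category of sets, and $\C_1$ the category of $G$-sets, all cartesian. Put $T_0=G\times{?}$, $T_1=\id$, $T_2=\id$, and
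\[
T_bX=G\times X,\qquad T_aM=M^G,\qquad T_{a'}M=M^G\times M^G,\qquad T_cX=\emptyset .
\]
The products $\mu_{0,0}$ and $\mu_{b,0}$ are given by the multiplication of $G$. All other products are identities, which makes sense because free $G$-sets have no fixed points.

This is a comonoidal polyad. The operators $H_{0,0}$ and $H_{b,0}$ are the bijections $(g,x,h,y)\mapsto(g,x,gh,y)$. The operators $H_{a,1}$ and $H_{a',1}$ are invertible because taking fixed points preserves products. The others are identities or maps between empty sets. So $T$ is Hopf.

Suppose that $T\simeq UAF$. Then $A_a\simeq T_a$ and $A_{a'}\simeq T_{a'}$. These functors preserve the unit, so \eqref{eq-partial} gives
\[
T_aA_b\simeq A_c\simeq T_{a'}A_b .
\]
Let $M$ be a $G$-set. As $A_bF_0\un\simeq G$, the cofork $G\times A_bK_0(M)\simeq A_b(F_0\un\times K_0(M))$ is split by Lemma~\ref{lem-split}. The functor $G\times{?}$ is conservative and r-exact, so $A_bK_0(M)$ is exact. Its pair is isomorphic to $P_b(M)=P_0(M)$, whence $A_bM\simeq M$.

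It follows that $M^G\simeq M^G\times M^G$ for every $G$-set $M$. This fails for the trivial $G$-set with two elements.
\end{proof}

\subsection{A transitive left Hopf polyad which is not liftable}
We show that the assumption on the diagonal cannot be removed from Corollary~\ref{cor-trans}. So the one-sided and two-sided cases really differ.

\begin{prop}
There is a transitive left Hopf polyad $T$ on monoidal r-categories, with source $\{0\xrightarrow{a}1\}$ and with $T_0$ and $T_a$ r-exact, which is not isomorphic to $UAF$ for any left partial action $A$ on the categories $\M_i$.
\end{prop}

\begin{proof}
Let $\kk$ be a field and $R=\kk[t,t^{-1}]$ the group algebra of $\mathbb Z$. Let $\V_0$ be the category of vector spaces, and $\V_1$ the category of $R$-modules, with tensor product over $\kk$ and diagonal action. For $\V=\V_0$ or $\V_1$, let $\Aff(\V)$ be the category $\V\times\V$ with unit $(\kk,0)$ and tensor product
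\[
(B,Z)\ot(B',Z')=\bigl(B\ot B',\ Z\oplus(B\ot Z')\bigr).
\]
This is the composition law of affine maps. Since constant functors preserve coequalizers, $\Aff(\V)$ is a monoidal r-category. Put $\C_n=\Aff(\V_n)$ for $n=0,1$.

The forgetful functor $U_0:\C_1\to\C_0$ is strong monoidal and monadic, with left adjoint $F_0(B,Z)=(R\ot B,R\ot Z)$. The left Hopf operator of this adjunction consists of the identity of $R\ot Z$ and of maps $t^n\ot x\ot y\mapsto t^n\ot x\ot t^ny$. So it is invertible.

Let $\N\subset\C_1$ be the full subcategory of pairs $(B,Z)$ with $Z$ torsion-free over $R$. As $R$ is a principal ideal domain, such a $Z$ is a filtered union of free modules. Also $B'\ot R$ is free for every module $B'$. Hence $B'\ot Z$ is torsion-free, and $\N$ is a monoidal subcategory. Its inclusion $U_1$ has the left adjoint $F_1(B,Z)=(B,Z/Z_{\mathrm{tors}})$. For $(B',Z')\in\N$, the torsion submodule of $Z\oplus(B\ot Z')$ is $Z_{\mathrm{tors}}$. So this adjunction is left Hopf as well.

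Put $T_0=U_0F_0$, $T_1=U_1F_1$ and $T_a=F_0$. Let $\mu_{a,0}=\varepsilon F_0$, where $\varepsilon$ is the counit of $F_0\dashv U_0$. Let $\mu_{1,a}=(\eta_1F_0)^{-1}$, which makes sense because $F_0$ takes its values in $\N$. This defines a comonoidal polyad with $\M_0\simeq\C_1$ and $\M_1\simeq\N$. Its four fusion operators are instances of the Hopf operators of the two adjunctions, so it is left Hopf. The functors $T_0$ and $T_a$ are r-exact. We have $T_1\un=\un$, while $T_0\un$ and $T_a\un$ equal $(R,0)$. Since $(R,0)\ot(B,Z)=(R\ot B,R\ot Z)$, the polyad is transitive.

Suppose that $T\simeq UAF$. Then $A_a:\C_1\to\N$ preserves tensor products, and $A_aF_0\simeq F_0$. Let $M=(0,\kk)\in\C_1$, with the trivial action on $\kk$, and write $A_aM=(B,Z)$. We have $F_0\un\ot M\simeq(0,R)=F_0(0,\kk)$. Applying $A_a$, we obtain
\[
(R\ot B,\ R\ot Z)\simeq(0,R).
\]
The module $R\ot Z$ is free of rank $\dim_\kk Z$. So $Z$ has dimension one, and is a non-zero torsion module. This contradicts $(B,Z)\in\N$.
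\end{proof}

Both polyads are nevertheless compressions of their envelopes, by Theorem~\ref{thm-env}.

\end{document}
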